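\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CI}{\mathcal I}
\newcommand{\CL}{\mathcal L}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CW}{\mathcal W}
\newcommand{\CY}{\mathcal Y}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}

\begin{document}

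\title{Densities for Singular Stochastic Partial Differential Equations\\ Driven by Degenerate Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove existence of densities for finite-dimensional projections of solutions to singular SPDEs without assuming that the Cameron--Martin space of the noise is dense. For scalar polynomial equations, including $\Phi^4_3$ and $\Phi^4_{4-\eps}$, we show that densities exist as soon as the stationary Gaussian noise fails to be smooth, and that for smooth noise the only obstructions are two explicit symmetries. For systems of generalized KPZ type we replace ellipticity by a H\"ormander-type condition on iterated covariant derivatives, again allowing degenerate noise. The proof turns a degeneracy of the Malliavin derivative into a relation that holds to all orders. This relation is then tested against oscillating translations of the noise, whose effect is read off from the renormalization group.
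\end{abstract}

\section{Introduction}

This article asks when the finite-dimensional projections of the solution to a singular SPDE are absolutely continuous, if the noise may miss most Fourier modes. We treat two families of equations for an $\R^m$-valued unknown on $\R_+\times\T^d$, where $\T=\R/2\pi\Z$. The first is
\begin{equation}\label{eq:phi}
\partial_t u=\Delta u+P(u)+\sum_{j\le n}G_j\xi_j ,
\end{equation}
with $P$ a polynomial map of degree $p\ge2$ and $G_j\in\R^m$. The second is the generalized KPZ equation
\begin{equation}\label{eq:kpz}
\partial_t u=\Delta u+\sum_{e\le d}\big(\Gamma(u)(\partial_eu,\partial_eu)+B_e(u)\partial_eu\big)+f(u)+\sum_{j\le n}G_j(u)\xi_j ,
\end{equation}
with smooth coefficients and $\Gamma(u)$ bilinear and symmetric. The noise $\xi$ is centred, stationary and jointly Gaussian. By a solution we mean the BPHZ-renormalized solution of \cite{Hai,BHZ,CH,BCCH}, defined up to a maximal time $\tau$.

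Malliavin calculus was brought to regularity structures by Cannizzaro, Friz and Gassiat \cite{CFG}, for the two-dimensional parabolic Anderson model. Sch\"onbauer \cite{Sch} proved Malliavin differentiability in the general setting of \cite{BCCH}. He obtained densities under four further hypotheses:
\begin{enumerate}
\item[(H1)] the non-linearity does not depend on derivatives of $u$;
\item[(H2)] the counter-terms of the tangent equation and of its dual satisfy a certain identity;
\item[(H3)] the vectors $G_j(u)$ span $\R^m$;
\item[(H4)] the Cameron--Martin space $H^\xi$ is dense in $L^2$.
\end{enumerate}
For $\Phi^4_3$, Gassiat and Labb\'e \cite{GL} had shown that (H4) can be replaced by a quantitative roughness condition. It asks for regularity below $-2$ and for a lower bound on the spectrum along triples of frequencies that sum to zero. In \cite{Sch} it is suggested that (H1) and (H2) are superfluous, and that the roughness argument extends to other equations.

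For white noise and projections at a fixed time see also \cite{HM18,Rom}, and \cite{CHN} for the It\^o stochastic heat equation. Among recent works, \cite{Kal} studies differentiability with respect to the model, and \cite{MPM} derives a Bismut formula with non-degeneracy as a hypothesis. For non-singular equations with finitely many forced modes there are results based on Lie brackets \cite{BM,HM11} and on controllability \cite{AKSS,GHM}.

We make two assumptions. Distances $|z|$ and orders $|l|$ of multi-indices are parabolic.

\begin{assumption}\label{ass:main}
The noise has homogeneity $\alpha-2$ in the sense of \cite{CH,BCCH}. That is, its covariance $C=(C_{ij})$ is smooth away from the origin, there is $\vartheta>0$ such that
\begin{equation}\label{eq:cov}
|\partial^lC(z)|\lesssim_l|z|^{2\alpha-4+\vartheta-|l|},\qquad 0<|z|\le1,
\end{equation}
for all $l$, and $C$ acts by integration on test functions whose derivatives of order less than $2-d-2\alpha$ vanish at the origin. For \eqref{eq:phi} we have $\alpha=-a<0$ with $(p-1)a<2$ and $(p+1)a<d$. For \eqref{eq:kpz} we have $\alpha\in(0,1)$, and $\alpha>\frac13$ if $d=1$.
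\end{assumption}

\begin{assumption}\label{ass:noise}
Either the $\xi_j$ are independent and $C(t,x)\to0$ uniformly in $x$ as $|t|\to\infty$, or {\rm(H4)} holds.
\end{assumption}

The conditions on $\alpha$ are those needed to apply the solution theory of \cite{BCCH}. They allow for $\Phi^p_2$, $\Phi^4_3$, $\Phi^4_{4-\eps}$, and for \eqref{eq:kpz} with space-time white noise in $d=1$. Decay of the covariance is already part of the definition of a noise in \cite[Sec.~2.2.4]{Sch}, so for $n=1$ Assumption~\ref{ass:noise} adds nothing to that setting.

Initial conditions are deterministic and belong to $\CC^\eta$, with $\eta>0$ for \eqref{eq:kpz} and $\eta>\max\{-2/p,(p-1)a-2\}$ for \eqref{eq:phi}. When $pa\ge2$, the initial condition is imposed, as in \cite{BCCH}, on the difference between $u$ and an explicit stationary process; see Section~\ref{sec:rs}.

\subsection{Main Results}

We say that $u$ \emph{has densities} if, for all $T>0$ and all linearly independent $\phi_1,\dots,\phi_L\in\CC_c^\infty((0,T)\times\T^d;\R^m)$, the law of
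\[
X=(\langle u,\phi_1\rangle,\dots,\langle u,\phi_L\rangle)
\]
on the event $\{\tau>T\}$ is absolutely continuous. We call a noise \emph{smooth} if its covariance is a smooth function. Our first result settles the scalar polynomial case.

\begin{theorem}\label{thm:scalar}
Consider \eqref{eq:phi} with $m=n=1$ and $G_1=1$, under Assumptions \ref{ass:main} and \ref{ass:noise}.
\begin{enumerate}
\item[(i)] If $\xi$ is not smooth, then $u$ has densities.
\item[(ii)] If $\xi$ is smooth, then the classical, unrenormalized solution has densities for every continuous initial condition if and only if neither of the following holds.
\begin{enumerate}
\item[(a)] There is $x_0\in\T^d\setminus\{0\}$ such that $\xi(t,x+x_0)=\xi(t,x)$ almost surely.
\item[(b)] There are $x_0\in\T^d$ and $c\in\R$ such that $\xi(t,x+x_0)=-\xi(t,x)$ almost surely and $P(2c-\cdot)=-P$.
\end{enumerate}
\end{enumerate}
\end{theorem}

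Part (i) needs no quantitative lower bound on the noise. The set of forced modes may even have density zero in $\Z^d$; see Remark~\ref{rem:sparse}.

For systems, define the \emph{spectrum} of $\xi_j$ as the symmetric set
\[
\Sigma_j=\Big\{k\in\Z^d:\ \int_{\T^d}C_{jj}(\cdot,x)e^{-ik\cdot x}dx\ne0\Big\}.
\]
We call $j$ \emph{full} if $\Sigma_j=\Z^d$, and \emph{active} if $j$ is full or $\xi_j$ is not smooth. Under (H4) every index is full.

\begin{theorem}\label{thm:phi}
Under Assumptions \ref{ass:main} and \ref{ass:noise}, suppose that $\R^m$ is spanned by the vectors $G_j$ with $j$ full together with the vectors
\[
D^pP(G_i,G_i,G_{i_3},\dots,G_{i_p}),\qquad i,i_3,\dots,i_p\text{ active}.
\]
Then the solution to \eqref{eq:phi} has densities.
\end{theorem}

This contains Theorem~\ref{thm:scalar}(i). To state the result for \eqref{eq:kpz}, write $\nabla_YY'=DY'\,Y+\Gamma(Y,Y')$ for vector fields $Y,Y'$ on $\R^m$. Let $\fg$ be the smallest linear space of vector fields such that
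\begin{itemize}
\item $G_j\in\fg$ for every full $j$;
\item $\nabla_YY'\in\fg$ whenever $Y,Y'\in\fg+\R G_i$ for some active $i$.
\end{itemize}
Set $\fg(y)=\{Y(y):Y\in\fg\}$.

\begin{theorem}\label{thm:kpz}
Under Assumptions \ref{ass:main} and \ref{ass:noise}, let $u$ solve \eqref{eq:kpz}, and let $\phi_1,\dots,\phi_L$ be linearly independent finite $\R^m$-valued measures on $(0,T]\times\T^d$. Then the law of $X$ is absolutely continuous on the event
\[
\{\tau>T\}\cap\{\fg(u(z))=\R^m\text{ for almost every }z\in(0,T)\times\T^d\}.
\]
\end{theorem}

None of (H1)--(H4) is required here, and joint laws of point values are included. For example, the KPZ equation has densities for every non-smooth noise satisfying our assumptions.

The condition on $\fg$ is sharp for geometric equations without drift, whose counter-terms are iterated covariant derivatives as in \cite{BGHZ}.

\begin{proposition}\label{prop:sharp}
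Let $\Gamma$ and the $G_j$ be analytic and let every $j$ be full. Suppose that $u$ is the locally uniform limit in probability of classical solutions to \eqref{eq:kpz} with mollified noise, with $B_e=0$, and with $f=f^\eps\in\fg$. If $u$ starts from a constant $y$ with $\fg(y)\ne\R^m$, then for small $T$ the law of $u(T,x)$ on $\{\tau>T\}$ is not absolutely continuous.
\end{proposition}

\begin{remark}
The families \eqref{eq:phi} and \eqref{eq:kpz} contain every example for which densities are obtained in \cite{Sch}, but they do not exhaust the class of \cite{BCCH}. We do not treat time-independent noise, brackets with the drift $f$ in Theorem~\ref{thm:kpz}, or regularity of the densities.
\end{remark}

\subsection{Application: Multiplicative Stochastic Heat Equation}

Consider the scalar equation $\partial_tu=\Delta u+f(u)+g(u)\xi$ with $g$ nowhere zero. Densities were obtained in \cite{Sch} under (H4). For analytic coefficients and non-smooth noise we can say exactly when they exist.

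\begin{corollary}\label{cor:she}
Let $f,g$ be analytic with $g$ nowhere zero, and let $\xi$ be non-smooth and satisfy Assumptions \ref{ass:main} and \ref{ass:noise} for \eqref{eq:kpz}. Then $u$ fails to have densities if and only if $g$ is constant, $f$ is affine and the spectrum of $\xi$ is not $\Z^d$.
\end{corollary}

\subsection{Outline of the Paper}

Section~\ref{sec:setting} states the results on regularity structures that we use. In Section~\ref{sec:osc} we show that the spectrum of a non-smooth noise contains very large balls, and we place an auxiliary Gaussian field in them. In Section~\ref{sec:mall} we show that if $X$ has no density, then some non-trivial function of $X$ vanishes to infinite order under translations of the noise. Unlike almost sure statements, this property survives limits of translations whose Cameron--Martin norm is not controlled. Sections~\ref{sec:phi} and \ref{sec:kpz} take such limits and reach a contradiction. No singular dual equation is needed, which is why (H1) and (H2) disappear.

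Two ideas are borrowed. The fact that oscillating translations change renormalization constants comes from the support theorems \cite{CF,HS}; random translations are used for this in \cite{HS}. Enlarging a set of controls by fast oscillations or short bursts is the saturation method of control theory, applied to densities in \cite{AKSS,GHM}.

\section{Setting and Notation}\label{sec:setting}

\subsection{General Conventions}

We write $\CL=\partial_t-\Delta$. For a symmetric set $\Sigma\subset\Z^d$, let $\CA(\Sigma)$ be the space of real trigonometric polynomials in $x$ with frequencies in $\Sigma$ and coefficients smooth in $t\in\R$. Set $\CA=\bigoplus_j\CA(\Sigma_j)$. A subscript $+$ denotes the subspace of functions that vanish on $\{t\le t_0\}$ for some $t_0>0$. The space $\CC^\infty$ carries the topology of locally uniform convergence of all derivatives.

A function is \emph{flat} on a vector space $E$ if its restriction to each finite-dimensional subspace is defined and smooth near $0$ and vanishes to infinite order at $0$. Derivatives of a flat function in directions of $E$ are flat.

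\subsection{Regularity Structures}\label{sec:rs}

We use the structures of \cite{BHZ}, built with a compactly supported non-anticipative kernel $K$ such that $\CL K-\delta$ is smooth. Trees are denoted by $\sigma$, their homogeneity by $|\sigma|$, and the polynomial decoration of a node $\mu$ by $\fn(\mu)$. We write $Z_c(\zeta)$ for the canonical lift of a smooth noise and $R^g$ for the action of the renormalization group on models.

The solution theory requires subcriticality and the following bounds. Every tree other than a single noise satisfies
\begin{equation}\label{eq:CH}
|\sigma|>-\tfrac{d+2}2,\qquad |\sigma|>-(d+2)-\min_\Xi|\Xi|,\qquad |\sigma|>|\Xi|\ \text{ for each noise $\Xi$ in }\sigma,
\end{equation}
and proper rooted subtrees have homogeneity greater than $-2$. Trees of homogeneity at most $-2$ then have constant coefficients. Their contribution is an explicit stationary process, which is subtracted before the fixed point problem is solved. We build this process with $K$ instead of the full Green's function. This moves a smooth term into the remainder and makes the solution on $[0,T]$ depend on the model in a bounded time interval only. For \eqref{eq:phi} with $pa<2$ the process is $\sum_jG_jK*\xi_j$, and we absorb its value at time $0$ into the initial condition of the remainder.

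We use three known results.

\medskip\noindent\textbf{(R1) The renormalized equation} \cite{BCCH}. The renormalization group acts on non-linearities by
\[
M_gF=F+\sum_{|\sigma|<0}\frac{g(\sigma)}{S(\sigma)}\Upsilon^F[\sigma].
\]
Here $S(\sigma)$ is the symmetry factor, and $\Upsilon^F[\sigma]$ is a product over the nodes of $\sigma$. The factor of $\mu$ is the coefficient of the noise at $\mu$, or the noise-free part of $F$ if there is none. It is differentiated once in the variable labelling each edge from $\mu$ to a child, and then by the total derivative $\partial^{\fn(\mu)}$. The solution for the pair $(F,R^gZ_c(\zeta))$ is the classical solution with non-linearity $M_gF$ and noise $\zeta$. Hence $(F,R^gZ)$ and $(M_gF,Z)$ have the same solution whenever $Z$ is a limit of renormalized canonical lifts.

\medskip\noindent\textbf{(R2) Continuity of the BPHZ lift} \cite[Thm.~2.15]{CH}. Let Gaussian noises $\zeta^N$ converge to $\zeta$ in probability as distributions. Suppose that their covariances are bounded as distributions and satisfy the conditions of Assumption~\ref{ass:main}, with the respective homogeneities, uniformly in $N$. Then their BPHZ models converge in probability to that of $\zeta$.

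\medskip\noindent\textbf{(R3) Translations} \cite[Thm.~2.4]{HS}. There is a jointly continuous map $(h,Z)\mapsto T_hZ$, for $h\in\CC^\infty$, such that $T_hR^gZ_c(\zeta)=R^gZ_c(\zeta+h)$.

\medskip
We allow coefficients that depend smoothly on $z=(t,x)$. They enter the fixed point problem through their Taylor lifts. To see that (R1) still applies, adjoin $t,\cos x_e,\sin x_e$ as additional noise-free components of the system.

\begin{proposition}\label{prop:smooth}
Let the non-linearity and the initial condition depend polynomially on $r\in\R^q$. The set of data (model, initial condition, coefficient functions, $r$) for which the solution exists beyond time $T$ is open. On this set the solution is smooth in $r$, and each $r$-derivative is continuous in the data. Here solutions are viewed as distributions for \eqref{eq:phi} and as elements of $\CC([0,T]\times\T^d)$ for \eqref{eq:kpz}.
\end{proposition}

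\begin{proof}
We iterate the argument of \cite[Sec.~4.1]{Sch}. Openness and continuity of the solution are part of \cite[Sec.~7]{Hai}. The fixed point map is built from bounded multilinear operations and from compositions with smooth functions. By \cite[App.~B]{Sch}, the derivative of a composition is a product with another composition. Hence the fixed point map is smooth, and all its derivatives are locally Lipschitz jointly with the model. Its linearization is a linear fixed point problem, uniquely solvable on $[0,T]$, so the implicit function theorem gives smoothness in $r$. Each $r$-derivative solves this linear problem with a source built from lower derivatives. Continuity follows by induction from \cite[Thm.~7.8]{Hai}.
\end{proof}

We realize $\xi$ as the identity map $\omega\mapsto\omega$. We fix a sequence $\eps\to0$ along which the BPHZ models of the mollified noise, and the initial conditions of the remainder, converge almost surely. Call the limit model $Z(\omega)$. By (R3), the set of convergence is invariant under smooth translations and $Z(\omega+h)=T_hZ(\omega)$. For fixed $\omega$ we write $u[h]=u(\omega+h)$ and $X[h]=X(\omega+h)$.

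If $h=\sum_{l\le q}r_lh_l$, then $u[h]$ also solves the equation with additional noises $h_1,\dots,h_q$ multiplied by the constants $r_l$, as in \cite[Sec.~3]{Sch}. The model is the translate by $(0,h_1,\dots,h_q)$ of the BPHZ model of $(\xi,0,\dots,0)$. So on $\{\tau>T\}$,
\begin{equation}\label{eq:smoothshift}
r\mapsto X\Big[\sum_l r_lh_l\Big]\ \text{ is smooth near $0$, and its Taylor coefficients are continuous in $h_l\in\CC^\infty$.}
\end{equation}

\subsection{Perturbed Equations}\label{sec:pert}

\paragraph{Equation \eqref{eq:kpz}.} A \emph{perturbation} is a finite sum $W$ of terms $\theta(z)Y(u)$, with $\theta$ and $Y$ smooth, which is added to $f$. We write $u[W]$ and $X[W]$ for the corresponding solution and projection. The trees of the equation satisfy
\begin{equation}\label{eq:weights}
|\sigma|=-2+\sum_\mu\big(w(\mu)+|\fn(\mu)|\big).
\end{equation}
Here $w(\mu)=2+|\Xi|$ if $\mu$ carries a noise $\Xi$. Otherwise $w(\mu)\in\{0,1,2\}$ is $2$ minus the number of derivative edges from $\mu$ to its children. A tree with at least two nodes has two nodes of weight at least $\alpha$, which gives \eqref{eq:CH}. This remains true if we add noises of homogeneity between $\alpha-2$ and $-1$.

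The term $f+W$ contributes to $\Upsilon[\sigma]$ only at nodes of weight $2$, and these do not occur when $|\sigma|<0$. So the counter-terms do not depend on $W$, and $u[h]=u[\sum_jh_jG_j]$. Since $|\fn|<2$, the counter-terms contain no time derivatives.

\paragraph{Equation \eqref{eq:phi}.} Put $\beta=2-(p-1)a>0$ and let $\kappa>0$ be small. We will add a scalar component $y$ solving $\CL y=H$, where $H$ is a new noise of homogeneity $-2-\kappa$. Give $u$ the \emph{dimension} $a$, give $y$ the dimension $\kappa$, and give coefficient functions the dimension $0$. A derivative $\partial^l$ adds $|l|$, and dimensions add under products.

A \emph{perturbation} is a polynomial $W$ in $u$, $y$ and their derivatives, of dimension at most $(p-1)a+\kappa$, whose coefficients are smooth and vanish on $\{t\le t_0\}$ for some $t_0>0$. It is added to $P$ and renormalized according to (R1).

Consider a tree with $\nu\ge1$ noise-free nodes. For such a node, let $d(\mu)\le pa$ be the total dimension of the variables labelling the edges to its children. Counting edges gives
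\begin{equation}\label{eq:degree}
|\sigma|=(\nu-1)(2+a)-\sum_\mu\big(d(\mu)-|\fn(\mu)|\big).
\end{equation}
As $2+a-pa=\beta>0$, we have $|\sigma|\ge-\min_\mu d(\mu)\ge-pa$. Moreover $|\sigma|>-2$ as soon as one node has $d(\mu)\le(p-1)a+\kappa$. This covers proper rooted subtrees and all trees involving $W$ or $H$. Assumption~\ref{ass:main} gives $2pa<d+2$ and $pa<d-a$. So the perturbed system satisfies the conditions of Section~\ref{sec:rs}, and the stationary process subtracted from $u$ is unchanged.

If the non-linearity used at the node $\mu$ has dimension $pa-\delta_\mu$, then \eqref{eq:degree} shows that the resulting term of $\Upsilon[\sigma]$ has dimension at most
\begin{equation}\label{eq:dim}
pa-(\nu-1)\beta+|\sigma|-\sum_\mu\delta_\mu .
\end{equation}
In particular, counter-terms have dimension less than $2+a$ and contain no time derivative of $u$. An additive forcing enters only at nodes with $d(\mu)=0$, so it does not affect the counter-terms. Thus translation by $h\in\CA_+$ is the same as the perturbation $\sum_jh_jG_j$.

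\medskip
For both equations, $v_h[W]$ denotes the derivative at $s=0$ of the solution with noise $\xi+h$ and perturbation $sW$. It is linear in $W$. We write $v[W]=v_0[W]$.

\section{Oscillating Translations of the Noise}\label{sec:osc}

\subsection{The Spectrum of the Noise}

Let $H_0=\{C*\varphi:\varphi\in\CC_c^\infty\}\subset H^\xi$.

\begin{lemma}\label{lem:closure}
The closure of $H_0$ in $\CC^\infty$ contains $\CA$.
\end{lemma}

\begin{proof}
Let $\ell$ be a compactly supported distribution annihilating $H_0$, so that $C*\ell=0$. By the Hahn--Banach theorem it suffices to show that $\ell$ annihilates $\CA$.

Under (H4), mollify $\ell$ and translate it into $\{t>0\}$. The result is annihilated by $C$, hence orthogonal to $H^\xi$ in $L^2$, hence zero. So $\ell=0$.

In the independent case let $k\in\Sigma_j$. The $k$-th Fourier coefficient of $C_{jj}$ is a non-zero positive definite distribution on $\R$ that tends to zero at infinity. By the Bochner--Schwartz theorem and Wiener's lemma, its Fourier transform is a non-zero measure without atoms. The Fourier transform in time of the $k$-th coefficient of $\ell_j$ is entire and vanishes on the support of this measure. The support is uncountable, so that coefficient is zero.
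\end{proof}

We call $\Sigma$ \emph{thick} if there is a sequence of points $k_N\in\Z^d$, indexed by $N=|k_N|\to\infty$, and of radii $R_N=N^{1-o(1)}$, such that $\Sigma$ contains all lattice points within distance $2R_N$ of $k_N$. Shrinking the radii, we always assume $R_N/N\to0$.

\begin{lemma}\label{lem:thick}
If $j$ is active, then $\Sigma_j$ is thick.
\end{lemma}

\begin{proof}
Suppose that $\Sigma=\Sigma_j$ is not thick, so that $j$ is not full. We show that $C_{jj}$ is smooth. By a diagonal argument there is $\delta\in(0,1)$ such that every $k\in\R^d$ lies within distance $O((1+|k|)^{1-\delta})$ of $\Z^d\setminus\Sigma$.

Let $\chi\in\CC_c^\infty(\R)$ equal $1$ near $0$. Write $\chi(t)C_{jj}=C'+C''$, with $C'$ supported in a small ball around the origin and $C''\in\CC_c^\infty$. Let $S(\lambda,k)$ be the Fourier transform of $C'$ on $\R^{1+d}$, and put $\rho=|\lambda|^{1/2}+|k|$. For $k\in\Z^d\setminus\Sigma$ we have $S=-\widehat{C''}$, so there $S$ decays faster than any power of $\rho$.

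For a spatial multi-index $b$ of large order $M$, the distribution $x^bC'$ is a function whose derivatives of order $l$ are $O(|z|^{2\alpha-4+M-|l|})$. A dyadic decomposition gives
\[
|\partial_k^bS(\lambda,k)|\lesssim\rho^{A-M},\qquad A=2-d-2\alpha .
\]
Fix $(\lambda,k)$ with $\rho$ large, and let $B$ be the ball of radius $\rho^{1-\delta/2}$ around $k$. On $B$, the function $S(\lambda,\cdot)$ differs from its Taylor polynomial $Q$ of degree $M-1$ by $O(\rho^{A-M\delta/2})$. Hence $Q=O(\rho^{A-M\delta/2})$ on $B\cap\Z^d\setminus\Sigma$, and every point of $B$ is within distance $O(\rho^{1-\delta})$ of this set. By equivalence of norms on polynomials, $\sup_B|DQ|\lesssim_M\rho^{\delta/2-1}\sup_B|Q|$. Therefore
\[
\sup_B|Q|\lesssim\rho^{A-M\delta/2}+\rho^{-\delta/2}\sup_B|Q| .
\]
Absorbing the last term gives $|S(\lambda,k)|\lesssim\rho^{A-M\delta/2}$. As $M$ is arbitrary, $C'$ is smooth, and so is $C_{jj}$.
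\end{proof}

\subsection{An Auxiliary Noise}\label{sec:aux}

Fix an active index $i$, with $k_N$ and $R_N$ as above, and an even smooth function $\varrho\ge0$ supported in the unit ball with $\varrho(0)>0$. Let $y^N$ be the smooth centred stationary Gaussian field, independent of $\xi$, with covariance
\[
Q_N(t,x)=e^{-N^4t^2}\cos(k_N\cdot x)\,\frac{\sum_k\varrho(k/R_N)e^{ik\cdot x}}{\sum_k\varrho(k/R_N)} .
\]
Its spatial frequencies lie within distance $R_N$ of $\pm k_N$. So for every $\theta\in\CA(\Z^d)$ and all large $N$, the product of $\theta$ with $y^N$, or with any derivative of $y^N$, belongs to $\CA(\Sigma_i)$. Also,
\begin{equation}\label{eq:var}
\E(y^N)^2=1,\qquad \E(\partial_ty^N)^2=2N^4,\qquad \sum_e\E(\partial_ey^N)^2=N^2(1+o(1)).
\end{equation}
Poisson summation gives $|\partial^lQ_N(z)|\lesssim_{l,M}N^{|l|}(1+R_N|z|)^{-M}$ for all $M\ge0$. Since $R_N=N^{1-o(1)}$, we have $N^bR_N^{-b-\kappa}\to0$ for every fixed $b$. It follows that the bounds \eqref{eq:cov} hold uniformly in $N$
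\begin{itemize}
\item for $\CL y^N$, with homogeneity $-2-\kappa$;
\item for the pair $(N^{-1}\CL y^N,N^{-3}\CL\partial_ty^N)$, with homogeneity $-1-\kappa$.
\end{itemize}
All frequencies eventually exceed $N/2$, so the convolution of $y^N$ with a fixed test function decays faster than any power of $N$. Hence these noises and their covariances tend to zero as distributions. For the same reason $K*\CL y^N-y^N$ tends to zero in $\CC^\infty$, in mean square, faster than any power of $N$.

Let $H^N$ be either the first noise or a fixed linear image of the pair. By (R2), the BPHZ model $Z^N$ of $(\xi,H^N)$ converges in probability to the BPHZ model $Z^0$ of $(\xi,0)$. We pass to a subsequence in $N$, and then to a diagonal subsequence in $\eps$, so that all these limits, and the limits $\eps\to0$ defining each $Z^N$, hold almost surely. By Fubini's theorem, for almost every $\omega$ we can fix a realization of $(y^N)$ for which they all hold. We do so for each active $i$. The exceptional set concerns only models and noises, so it does not depend on the perturbations used below.

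\section{The Malliavin Derivative}\label{sec:mall}

\subsection{Degeneracy to All Orders}

The Bouleau--Hirsch criterion \cite{BH} says that the derivative of $X$ is almost surely degenerate on the event that $X$ lies in a given null set. We need the following stronger statement.

\begin{lemma}\label{lem:relation}
Let $\mathcal N\subset\R^L$ be a Borel set of Lebesgue measure zero. For almost every $\omega\in\{\tau>T,\,X\in\mathcal N\}$ there is a smooth function $\Psi$, defined near $X(\omega)$, such that $D\Psi(X(\omega))\ne0$ and $h\mapsto\Psi(X[h])$ is flat on $\CA$.
\end{lemma}

\begin{proof}
Choose $h_1,h_2,\ldots\in H_0$, orthonormal in $H^\xi$, whose span is dense in $H_0$ for the $\CC^\infty$ topology. Put $X_q(r)=X[\sum_{l\le q}r_lh_l]$. The coordinates of $\xi$ along $h_1,\dots,h_q$ are standard Gaussian and independent of the remainder. By Fubini's theorem and the Lebesgue density theorem, the following holds for any event $A$, any $q$ and almost every $\omega\in A$:
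\begin{equation}\label{eq:density}
0\text{ is a density point of }\Big\{r\in\R^q:\omega+\sum_l r_lh_l\in A\Big\}.
\end{equation}

Let $b(\omega)=\max_q\operatorname{rank}DX_q(0)$. If $b(\omega)=L$, then some $X_q$ is a submersion near $0$, so $X_q^{-1}(\mathcal N)$ is a null set near $0$. By \eqref{eq:density}, we therefore have $b<L$ almost everywhere on $\{\tau>T,\,X\in\mathcal N\}$.

Now apply \eqref{eq:density} to the level sets of $b$ in $\{\tau>T\}$. For almost every $\omega$ and every $q$, all minors of $DX_q$ of size $b+1$ vanish on a set having $0$ as a density point. They are therefore flat: otherwise the first non-zero Taylor term would make them non-zero in a truncated cone.

Relabel so that $\partial(X^1,\dots,X^b)/\partial(r_1,\dots,r_b)$ is invertible at $0$. There is then a smooth function $\psi$ such that $X^L=\psi(X^1,\dots,X^b)$ near $0$ in the span of $h_1,\dots,h_b$. Set $\Psi(x)=x_L-\psi(x_1,\dots,x_b)$. For $q>b$, use $(X^1,\dots,X^b,r_{b+1},\dots,r_q)$ as local coordinates on $\R^q$. The function $\Psi(X_q)$ vanishes on $\{r_{b+1}=\dots=r_q=0\}$. In these coordinates its derivative in $r_l$, $l>b$, is a minor of size $b+1$ divided by the non-vanishing minor of size $b$. Hence $\Psi(X_q)$ is flat for every $q$. Flatness on $\CA$ follows from \eqref{eq:smoothshift} and Lemma~\ref{lem:closure}.
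\end{proof}

Given such $\omega$ and $\Psi$, we set
\begin{equation}\label{eq:phih}
\phi_h=\sum_{l\le L}\partial_l\Psi(X[h])\,\phi_l,\qquad \phi=\phi_h|_{h=0}.
\end{equation}
Linear independence gives $\phi\ne0$. In each case below we prove absolute continuity by showing that, outside a null set, flatness forces $\phi=0$.

\subsection{The Range of the Tangent Equation}

\begin{lemma}\label{lem:range}
Let $\tau(\omega)>T$. There is $q\in(1,\infty)$ such that the following holds for every $t_0\in(0,T)$.
\begin{enumerate}
\item[(i)] The map $k\mapsto v[k]$, defined for smooth forcings $k(z)$ vanishing on $\{t\le t_0\}$, extends to a bounded operator from $L^q([t_0,T]\times\T^d)$ to $\CC([0,T]\times\T^d)$.
\item[(ii)] For \eqref{eq:kpz} and perturbations $W$ vanishing on $\{t\le t_0\}$, one has $v[W]=v[k]$ with $k(z)=W(z,u(z))$.
\end{enumerate}
Moreover, a finite measure on $(0,T]\times\T^d$ that annihilates $v[k]$ for all such $t_0$ and $k$ is zero.
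\end{lemma}

\begin{proof}
Let $\beta_0=\alpha$ for \eqref{eq:kpz} and $\beta_0=\min\{\beta,\frac12\}$ for \eqref{eq:phi}. Let $U$ be the lift of $u$, and let $\CP$ be the abstract convolution with the heat kernel. The lift $V$ of $v[W]$ vanishes before $t_0$ and solves
\begin{equation}\label{eq:tangent}
V=\CP\Big(A_0V+\sum_eA_e\partial_eV\Big)+\CP W(U).
\end{equation}
The coefficients $A_0$ and $A_e$ are the derivatives of the non-linearity at $U$. They take values in sectors of regularity at least $\beta_0-2$ and $\beta_0-1$, respectively. Apart from polynomials, $V$ contains only symbols of homogeneity at least $\beta_0$. So we may truncate \eqref{eq:tangent} at a level $\gamma\in(2-\beta_0,2)$, since the products then lie in $\CD^{\gamma+\beta_0-2}$ and this exponent is positive.

For $s\in[t_0,T)$, let $\CD_s^{\gamma,0}$ be the weighted space of \cite[Sec.~6]{Hai} with singular hyperplane $\{t=s\}$. By \cite[Prop.~6.12, Thm.~7.1]{Hai}, the linear operator in \eqref{eq:tangent}, started at time $s$, has norm $O(\delta^c)$ on $\CD_s^{\gamma,0}$ over time intervals of length $O(\delta)$. Here $c>0$, and the bound is uniform in $s$. As usual, \eqref{eq:tangent} is then solvable on $[t_0,T]$ for any inhomogeneity in $\CD^\gamma$ vanishing before $t_0$, boundedly in the inhomogeneity and continuously in the model.

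If $W$ is a smooth forcing, or as in (ii), then $W(U)$ contains no symbols of negative homogeneity. Since $\gamma<2$, the truncation of $\CP W(U)$ is then polynomial, so it is the Taylor lift of $\CL^{-1}k$. We have $\|\CL^{-1}k\|_{\CC^\gamma}\lesssim\|k\|_{L^q}$ for $q>(d+2)/(2-\gamma)$. This proves (i) and (ii).

For a smooth function $\chi$ of time alone,
\begin{equation}\label{eq:module}
\chi\,v[k]=v\big[\chi k+\chi'v[k]\big].
\end{equation}
Indeed, for mollified noise $v[k]$ solves a classical linear equation whose only time derivative is the one in $\CL$, so \eqref{eq:module} is the product rule. It passes to the limit by continuity in the model.

Let $\psi$ be smooth and vanish on $\{t\le2t_0\}$, and let $\delta<t_0/2$. Put $s_l=t_0+l\delta$. Choose smooth $\chi_l\ge0$ supported in $[s_l+\delta,s_l+3\delta]$, with sum at most $1$ and equal to $1$ on $[2t_0,T]$. Let $\psi_l=\varpi((t-s_l)/\delta)\psi$, where $\varpi$ is smooth, vanishes on $(-\infty,\frac12]$ and equals $1$ on $[1,\infty)$.

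The Taylor lift of $\psi_l$ is bounded in $\CD^{\gamma,0}_{s_l}$ on $[s_l,s_l+3\delta]$, uniformly in $l$ and $\delta$. By \eqref{eq:tangent}, $v[\CL\psi_l]=\psi_l+O(\delta^c)$ on this interval, up to time $T$. Consequently
\[
\sum_l\chi_l\,v[\CL\psi_l]=\psi+O(\delta^c)
\]
uniformly on $[0,T]\times\T^d$. By \eqref{eq:module}, the left side lies in the range of the operator in (i). A measure as in the statement thus annihilates $\psi$. Since $t_0$ and $\psi$ are arbitrary, it is zero.
\end{proof}

\section{Densities for Polynomial Equations}\label{sec:phi}

\subsection{Lowering the Degree of a Perturbation}

For $0\le b\le p-1$, let $\CY_b$ be the space of $\R^m$-valued polynomials $Y(\theta)=Y(\theta,u)$ in a scalar $\theta$, in $u$ and in their derivatives, which have constant coefficients, are linear in $\theta$, and have dimension at most $ba$. This space is finite-dimensional. The part of $Y$ of degree $b$ in $u$ contains no derivatives, so it equals $\theta Q(u)$ with $Q$ homogeneous of degree $b$. We call $Q$ the \emph{principal part} of $Y$. Elements of $\CY_0$ have the form $\theta Q$ with $Q\in\R^m$.

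\begin{proposition}\label{prop:lower}
Let $\tau(\omega)>T$, let $i$ be active, and let $Y\in\CY_b$, $b\ge1$, have principal part $Q$. There are $Y^N\in\CY_{b-1}$, with principal parts converging to $DQ\,G_i$, that have the following property.

Let $\theta\in\CA_+(\Z^d)$. Let $\chi(t)$ be smooth, vanish on $\{t\le t_0\}$ for some $t_0>0$, and equal $1$ near the support of $\theta$. Let $h^N$ have $i$-th component $\CL(\chi y^N)$ and all other components zero. Then, at $r=0$, the distributions
\begin{equation}\label{eq:three}
\partial_ru[h+rh^N],\qquad v_h[Y(\theta y^N)],\qquad \partial_rv_{h+rh^N}[Y(\theta y^N)]-v_h[Y^N(\theta)]
\end{equation}
tend to zero as $N\to\infty$, in the sense that all their Taylor coefficients at $h=0$ do, for $h$ in any finite-dimensional subspace of $\CA_+$.
\end{proposition}

The non-principal coefficients of $Y^N$ may diverge. We will not need to control them.

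\begin{proof}
Consider the system
\[
\CL y=H,\qquad \CL\tilde u=F_{r,s}+\sum_jG_j(\xi_j+h_j),\qquad
F_{r,s}=P(\tilde u+r\chi yG_i)+sY(\theta y,\tilde u+r\chi yG_i),
\]
with $y(0)=y^N(0)$. It is of the form considered in Section~\ref{sec:pert}. We use two models for it. One is the BPHZ model $Z^N$ of $(\xi,H^N)$, where $H^N=\CL y^N$. The other is $\bar Z^N=T_{(0,H^N)}Z^0$, in which only subtrees without $H$ are renormalized.

Let $u_{r,s}$ solve \eqref{eq:phi} with noise $\xi+h+rh^N$ and perturbation $sY(\theta y^N)$. The solution for $(F_{r,s},\bar Z^N)$ is
\begin{equation}\label{eq:subst}
\tilde u=u_{r,s}-r\chi y^NG_i .
\end{equation}
For mollified noise this follows from (R1), because the substitution $u=\tilde u+r\chi yG_i$ commutes with total derivatives and with derivatives in $u$. It passes to the limit by Proposition~\ref{prop:smooth}.

\emph{Comparison of the models.} At mollification scale $\eps$, both models are renormalizations of the same canonical lift. So $\bar Z^{N,\eps}=R^{g}Z^{N,\eps}$ for a deterministic character $g=g^{N,\eps}$. For $|\sigma|<0$ this reads
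\[
\bar{\boldsymbol\Pi}\sigma=\boldsymbol\Pi\sigma+g(\sigma)+\sum g(\sigma')\boldsymbol\Pi\sigma'' .
\]
Each $\sigma'$ is a non-empty forest of subtrees of $\sigma$ that have fewer edges, or the same edges and a smaller polynomial decoration. Both models converge as $\eps\to0$. By induction $g^{N,\eps}$ converges to some $g^N$, and $\bar Z^N=R^{g^N}Z^N$.

By the symmetry $H^N\mapsto-H^N$, BPHZ constants of trees with exactly one $H$ vanish. The two models therefore agree on trees with at most one $H$, and the same induction shows that $g^N$ vanishes on these trees. Finally, by \eqref{eq:var},
\[
g^N(\CI(H)^2)=\E(K*H^N)^2\to1 .
\]

\emph{The induced counter-terms.} By (R1), \eqref{eq:subst} is also the solution for $(M_{g^N}F_{r,s},Z^N)$. Now $F_{r,s}$ depends on $r$, $s$ and $y$ only through $ry$ and $sy$, and each $H$ in a tree corresponds to one derivative in $y$. Hence
\begin{equation}\label{eq:MF}
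M_{g^N}F_{r,s}=F_{r,s}+rs\,Y^N(\theta,\tilde u)+r^2W_1+s^2W_2 ,
\end{equation}
where $W_1,W_2$ are polynomial in $(r,s)$, and $Y^N$ is linear in $\theta$ and independent of $y$. It is also independent of $h$, and of $\chi$ because $\chi=1$ near the support of $\theta$.

In \eqref{eq:dim}, each factor $r$ contributes at least $a-\kappa$ to $\sum_\mu\delta_\mu$, and each factor $s$ contributes at least $(p-b)a-\kappa$. So $W_1$ and $W_2$ have dimension at most $(p-2)a+2\kappa$ and are perturbations. A term of $Y^N$ coming from a tree with $\nu$ noise-free nodes has dimension less than
\[
(b-1)a+2\kappa-(\nu-1)\beta .
\]
These dimensions lie in the discrete set $a\N+\N$. For $\kappa$ small, depending only on $a$ and $p$, we conclude that $Y^N\in\CY_{b-1}$, and that only trees with $\nu=1$ contribute to its principal part.

The only term of degree at least $b-1$ in $\tilde u$ in the coefficient of $rs$ in $F_{r,s}$ is $\theta y^2DQ(\tilde u)G_i$. It keeps this degree only for the trees $X^l\CI(H)^2$, and negative homogeneity forces $l=0$. As $S(\CI(H)^2)=2$, the principal part of $Y^N$ is $g^N(\CI(H)^2)\,DQ\,G_i$.

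\emph{The limit.} Let $\tilde u^N_{r,s}$ be the solution for $(F_{r,s},Z^N)$. By \eqref{eq:subst}, \eqref{eq:MF} and the chain rule, the three quantities in \eqref{eq:three} are the values at $r=s=0$ of
\[
\partial_r\tilde u^N_{r,s}+\chi y^NG_i,\qquad \partial_s\tilde u^N_{r,s},\qquad \partial_r\partial_s\tilde u^N_{r,s}.
\]
We have $Z^N\to Z^0$, $y^N\to0$ as a distribution, and $(y^N-K*H^N)(0)\to0$ in $\CC^\infty$. By Proposition~\ref{prop:smooth}, all Taylor coefficients of $\tilde u^N$ in $(h,r,s)$ converge to those of the solution for $Z^0$. For that solution $y=0$, so it does not depend on $r$ or $s$.
\end{proof}

\subsection{Existence of Densities}

\begin{proof}[Proof of Theorem~\ref{thm:phi}]
Let $\omega$ and $\Psi$ be as in Lemma~\ref{lem:relation}, with $\omega$ outside the null set of Section~\ref{sec:aux}. With $\phi_h$ as in \eqref{eq:phih}, put $\Lambda_h(W)=\langle v_h[W],\phi_h\rangle$. Call $Y\in\CY_b$ \emph{null} if $h\mapsto\Lambda_h(Y(\theta))$ is flat on $\CA_+$ for every $\theta\in\CA_+(\Z^d)$. Let $\CQ_b$ be the linear space of principal parts of null elements.

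\emph{Step 1: if $Q\in\CQ_b$, $b\ge1$, and $i$ is active, then $DQ\,G_i\in\CQ_{b-1}$.} Let $Y$ be null with principal part $Q$, and fix $\theta$. Since $h^N\in\CA_+$, the function
\[
(h,r)\mapsto\Lambda_{h+rh^N}(Y(\theta y^N))
\]
is flat. Differentiate it in $r$ at $r=0$ and apply Proposition~\ref{prop:lower}. We find that every Taylor coefficient of $h\mapsto\Lambda_h(Y^N(\theta))$ tends to zero.

As $\theta$ and the Taylor coefficient vary, we obtain a family of linear functionals on $\CY_{b-1}$. Their common kernel is the space of null elements, and each of them tends to zero along $Y^N$. Since $\CY_{b-1}$ is finite-dimensional, finitely many of them already have this kernel. Hence the distance from $Y^N$ to the null elements tends to zero. Taking principal parts gives $DQ\,G_i\in\CQ_{b-1}$.

\emph{Step 2: the first null elements.} For $k\in\CA_+(\Sigma_i)$, the function $\Lambda_h(kG_i)$ is a directional derivative of $\Psi(X[h])$, so it is flat. In particular $G_i\in\CQ_0$ if $i$ is full.

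Substituting $u=\tilde u+skG_i$ as in \eqref{eq:subst} gives $v_h[(\CL k)G_i]=kG_i+v_h[kDP(u)G_i]$. So with $Y(\theta)=\theta DP(u)G_i\in\CY_{p-1}$, the function
\[
h\mapsto\Lambda_h(Y(k))+\langle kG_i,\phi_h\rangle
\]
is flat for all $k\in\CA_+(\Sigma_i)$. If $i$ is active, we may take $k=\theta y^N$ for large $N$ and repeat Step 1 with the same index $i$. The additional term contributes nothing in the limit, because $\theta y^N\to0$ and the first quantity in \eqref{eq:three} tends to zero. Writing $P_p$ for the homogeneous part of $P$ of degree $p$, we obtain $D^2P_p(G_i,G_i)\in\CQ_{p-2}$.

\emph{Step 3: conclusion.} Applying Step 1 another $p-2$ times, we see that $\CQ_0$ contains all the vectors in the statement. So $\CQ_0=\R^m$. Thus $\phi$ annihilates $v[k]$ for all $k\in\CA_+(\Z^d)^m$. By Lemma~\ref{lem:range} and density, $\phi=0$, which is a contradiction.
\end{proof}

\subsection{Equations without Renormalization}

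Consider the scalar equation $\CL u=f(u)+\xi$, where $f$ is smooth, the initial condition is continuous, and $\CL^{-1}\xi$ is continuous. Write $\Sigma$ for the spectrum of $\xi$ and $j\Sigma$ for its $j$-fold sumset. The classical solution map satisfies \eqref{eq:smoothshift}, so Lemma~\ref{lem:relation} applies. Given $\omega$ and $\Psi$ as there, let $w_h$ be the mild solution of
\[
-\partial_tw_h=\Delta w_h+f'(u[h])w_h+\phi_h,\qquad w_h(T)=0,
\]
and put $w=w_0$. If $w=0$, then $\phi=0$.

We say that a function of $(h,t,x)$ is \emph{flat at} $k\in\Z^d$ if, for each $t\in(0,T)$, its $k$-th Fourier coefficient is flat in $h\in\CA_+$. Let $S$ be the set of $k$ at which $w_h$ is flat.

\begin{lemma}\label{lem:classical}
One has $\Sigma\subset S$. For every $j\ge1$, the function $f^{(j+1)}(u[h])w_h$ is flat at all points of $S+j\Sigma$.
\end{lemma}

\begin{proof}
The derivative of $\Psi(X[h])$ in a direction $h'\in\CA_+$ is $\langle w_h,h'\rangle$. All $h$-derivatives of $u[h]$ and $w_h$ are continuous in $(t,x)$, so $\Sigma\subset S$. The equation for $w_h$ then shows that $f'(u[h])w_h+\phi_h$ is flat at all points of $S$.

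Fix $t\in(0,T)$, and let $e(x)$ be $\cos(l\cdot x)$ or $\sin(l\cdot x)$ with $l\in\Sigma$. Put $e_\delta(t',x)=\chi((t'-t)/\delta)e(x)$, where $\chi\in\CC_c^\infty$ and $\chi(0)=1$. Then $\CL e_\delta\in\CA_+$ for small $\delta$. The function $u[h+r\CL e_\delta]-re_\delta$ solves the equation with non-linearity $f(\cdot+re_\delta)$, which differs from $f$ only on a time interval of length $O(\delta)$.

By Gronwall's lemma, the derivative of $u[h]$ in the direction $\CL e_\delta$ is $e_\delta+O(\delta)$, and those of $\phi_h$ and $w_h$ are $O(\delta)$. The errors are uniform in space-time and remain $O(\delta)$ after any fixed number of further $h$-derivatives. Differentiating in this direction at time $t$ and letting $\delta\to0$, we find that $e\,f''(u[h])w_h$ is flat at all points of $S$. This is the claim for $j=1$. The same differentiation takes us from $j$ to $j+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}(ii)]
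In case (a), a constant initial condition gives $u(t,x+x_0)=u(t,x)$. In case (b), the initial condition $c$ gives $u(t,x+x_0)+u(t,x)=2c$. In both cases $\langle u,\phi_1\rangle$ is deterministic on $\{\tau>T\}$ for some $\phi_1\ne0$, so $u$ does not have densities.

Now assume that neither symmetry is present. Then $\Sigma$ generates $\Z^d$, since a proper subgroup is annihilated by some $x_0\ne0$. Let $E$ be the subgroup of sums of an even number of elements of $\Sigma$, and let $O=\Sigma+E$. This is a coset of $E$, and $E\cup O=\Z^d$.

As $P^{(p)}$ is a non-zero constant, Lemma~\ref{lem:classical} gives $S+(p-1)\Sigma\subset S$. Padding sums with pairs $k,-k$, we obtain $O\subset S$, and also $E\subset S$ if $p$ is even. So $w=0$ unless $p$ is odd and $E$ has index two.

In the remaining case, choose $x_0$ such that $e^{ik\cdot x_0}$ equals $1$ on $E$ and $-1$ on $O$. Write a prime for translation by $x_0$. Then $\xi'=-\xi$ and $w'=w$. Let $c$ be the zero of the affine function $P^{(p-1)}$. Since $S+(p-2)\Sigma\supset E$, Lemma~\ref{lem:classical} shows that $(u-c)w$ changes sign under the translation. Therefore
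\[
w\,(u+u'-2c)=0 .
\]
If $w\ne0$, then $u'=2c-u$ on a non-empty open set. Adding the equations for $u$ and $u'$ gives $P(u)+P(2c-u)=0$ there. Since (b) fails, this polynomial has finitely many zeros. So on a smaller open set $u$ equals one of them, say $c_1$, and $\xi=-P(c_1)$. This has probability zero, because $\xi$ is a non-degenerate Gaussian at each point of a countable dense set. Hence $w=0$ outside a null set.
\end{proof}

\section{Densities for Generalized KPZ Equations}\label{sec:kpz}

\subsection{Covariant Derivatives from Oscillations}

Fix an active index $i$ and put
\[
y_2=N^{-1}y^N,\qquad y_1=y_2-\tfrac12N^{-2}\partial_ty_2,\qquad H^N_j=\CL y_j\quad(j=1,2).
\]
By \eqref{eq:var} and the product form of $Q_N$, the limits $c_{jl}=\lim_N\E[H_j^Ny_l]$ exist and equal
\[
c_{11}=\tfrac32,\qquad c_{12}=2,\qquad c_{21}=0,\qquad c_{22}=1 .
\]
By stationarity, $\sum_e\E[\partial_ey_j\,\partial_ey_l]\to\frac12(c_{jl}+c_{lj})$.

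\begin{proposition}\label{prop:bracket}
Let $\tau(\omega)>T$, let $Y_1,Y_2$ be smooth vector fields, and let $\theta_1,\theta_2$ be smooth functions. Let $W$ range over a finite-dimensional space of perturbations. As $N\to\infty$, the Taylor coefficients at the origin of
\begin{equation}\label{eq:osc}
(W,r)\mapsto u\Big[W+\sum_jr_j\theta_jH_j^NY_j\Big]
\end{equation}
converge, uniformly on $[0,T]\times\T^d$, to those of
\[
(W,r)\mapsto u\Big[W+\sum_{j,l}c_{jl}\,r_jr_l\,\theta_j\theta_l\,\nabla_{Y_l}Y_j\Big].
\]
\end{proposition}

\begin{proof}
Treat $H_1,H_2$ as noises of homogeneity $-1-\kappa$ with coefficients $r_j\theta_jY_j$, where $\kappa<\min\{1-\alpha,\alpha/2\}$. We compute the additional counter-terms produced by the BPHZ model $Z^N$.

Trees with exactly one $H$ have vanishing constants by symmetry. In \eqref{eq:weights}, each $H$ has weight $1-\kappa>\frac23$. So a tree of negative homogeneity with at least two $H$'s has exactly two, has no polynomial decoration, and all its other nodes have weight zero. Such nodes have at least two children. The only possibilities are therefore $H_j\CI(H_l)$ and $\partial_e\CI(H_j)\,\partial_e\CI(H_l)$. Their BPHZ constants are minus their expectations. By (R1), the additional counter-term is $-W^N(r)$, where
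\[
W^N(r)=\sum_{j,l}r_jr_l\theta_j\theta_l\Big(\E[H^N_j\,K*H^N_l]\,DY_j\,Y_l+\sum_e\E[\partial_eK*H^N_j\ \partial_eK*H^N_l]\,\Gamma(Y_j,Y_l)\Big).
\]
Counter-terms do not depend on the drift. Comparing the mollified equations and letting $\eps\to0$, we see that \eqref{eq:osc} is the solution of the enlarged equation for the model $Z^N$ and the drift $f+W+W^N(r)$.

Now $Z^N\to Z^0$, and $K*H_l^N-y_l$ decays faster than any power of $N$. Since $\Gamma$ is symmetric, $W^N(r)$ converges within a fixed finite-dimensional space to $\sum c_{jl}r_jr_l\theta_j\theta_l\nabla_{Y_l}Y_j$. The claim follows from Proposition~\ref{prop:smooth}.
\end{proof}

\subsection{Existence of Densities}

\begin{proof}[Proof of Theorem~\ref{thm:kpz}]
Let $\omega$ belong to the event in the statement and lie outside the null set of Section~\ref{sec:aux}, and let $\Psi$ be as in Lemma~\ref{lem:relation}. The function $\Phi(W)=\Psi(X[W])$ is flat on $\sum_j\CA(\Sigma_j)G_j$. Flatness is determined by finite-dimensional subspaces. By Zorn's lemma, this space is therefore contained in a maximal linear space $\CW$ of perturbations on which $\Phi$ is flat.

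We claim that, for $i$ active,
\begin{equation}\label{eq:claim}
\CA(\Sigma_i)Y_1\subset\CW\ \text{ and }\ \CA(\Sigma_i)Y_2\subset\CW\quad\Longrightarrow\quad\CA(\Z^d)\,\nabla_{Y_2}Y_1\subset\CW .
\end{equation}
Let $\theta_1,\theta_2\in\CA(\Z^d)$. For large $N$ we have $\theta_jH_j^NY_j\in\CW$. By Proposition~\ref{prop:bracket}, the function
\[
(W,r)\mapsto\Phi\Big(W+\tfrac32r_1^2\theta_1^2\nabla_{Y_1}Y_1+r_2^2\theta_2^2\nabla_{Y_2}Y_2+2r_1r_2\theta_1\theta_2\nabla_{Y_2}Y_1\Big)
\]
is flat on $\CW\times\R^2$. A power series in $(W,s)$ that vanishes after substituting $s=r_1^2$, or $s=r_1r_2$, is zero. Taking $r_2=0$, we see that $\Phi$ is flat on $\CW+\R\theta_1^2\nabla_{Y_1}Y_1$. By maximality $\theta_1^2\nabla_{Y_1}Y_1\in\CW$, and likewise $\theta_2^2\nabla_{Y_2}Y_2\in\CW$. We can thus absorb these two terms into $W$, and the same argument gives $\theta_1\theta_2\nabla_{Y_2}Y_1\in\CW$. Choosing $\theta_2=1$ proves \eqref{eq:claim}.

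It follows that the space $\{Y:\CA(\Z^d)Y\subset\CW\}$ has both defining properties of $\fg$, so it contains $\fg$. Taking first derivatives of $\Phi$ gives
\[
\langle v[\theta Y],\phi\rangle=0\qquad\text{for all }\theta\in\CA(\Z^d),\ Y\in\fg .
\]
Fix $t_0\in(0,T)$. By Lemma~\ref{lem:range}(i) there is an integrable function $w$ on $[t_0,T]\times\T^d$ with $\langle v[k],\phi\rangle=\int w\cdot k$. By part (ii), $w\cdot Y(u)=0$ almost everywhere for each $Y\in\fg$. The space $\fg$ has a countable spanning set, and $\fg(u(z))=\R^m$ almost everywhere, so $w=0$. As $t_0$ is arbitrary, the last part of Lemma~\ref{lem:range} gives $\phi=0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:she}]
The space $\fg$ contains $(g\,\frac{d}{du})^j(gg')$ for all $j\ge0$. If $g$ is not constant, then by analyticity these functions have no common zero, and Theorem~\ref{thm:kpz} applies.

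If $g$ is constant, there are no counter-terms and Lemma~\ref{lem:classical} applies. The spectrum $\Sigma$ is thick and symmetric, so $\Sigma+\Sigma=\Z^d$. Hence $f^{(j)}(u)w=0$ for all $j\ge2$, which gives $w=0$ unless $f$ is affine. We also have $w=0$ if $\Sigma=\Z^d$. Finally, if $f$ is affine and $k\notin\Sigma$, then the $k$-th Fourier mode of $u$ is deterministic.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
The space $\fg$ is closed under $\nabla$, and $[Y,Y']=\nabla_YY'-\nabla_{Y'}Y$. So $\fg$ is a Lie algebra of analytic vector fields. By Nagano's theorem \cite{Nag}, there is a submanifold $M\ni y$, closed in a neighbourhood of $y$, with $T_{y'}M=\fg(y')$ for all $y'\in M$. It has positive codimension, and it is totally geodesic because $\nabla_\fg\fg\subset\fg$.

The fields $G_j$ and $f^\eps$ are tangent to $M$, so the mollified equation can be solved within $M$. By uniqueness, its solution stays in $M$ until it leaves the neighbourhood. The same then holds for $u$. For small $T$, the point $u(T,x)$ thus lies in the null set $M$ with positive probability.
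\end{proof}

\begin{thebibliography}{99}

\bibitem{AKSS} A.~Agrachev, S.~Kuksin, A.~Sarychev and A.~Shirikyan, \emph{On finite-dimensional projections of distributions for solutions of randomly forced PDE's}, arXiv:math/0603295.

\bibitem{BM} Y.~Bakhtin and J.~C.~Mattingly, \emph{Malliavin calculus for infinite-dimensional systems with additive noise}, J. Funct. Anal. 249 (2007).

\bibitem{BH} N.~Bouleau and F.~Hirsch, \emph{Dirichlet Forms and Analysis on Wiener Space}, de Gruyter, 1991.

\bibitem{BCCH} Y.~Bruned, A.~Chandra, I.~Chevyrev and M.~Hairer, \emph{Renormalising SPDEs in regularity structures}, J. Eur. Math. Soc. 23 (2021).

\bibitem{BGHZ} Y.~Bruned, F.~Gabriel, M.~Hairer and L.~Zambotti, \emph{Geometric stochastic heat equations}, J. Amer. Math. Soc. 35 (2022).

\bibitem{BHZ} Y.~Bruned, M.~Hairer and L.~Zambotti, \emph{Algebraic renormalisation of regularity structures}, Invent. Math. 215 (2019).

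\bibitem{CFG} G.~Cannizzaro, P.~K.~Friz and P.~Gassiat, \emph{Malliavin calculus for regularity structures: the case of gPAM}, J. Funct. Anal. 272 (2017).

\bibitem{CH} A.~Chandra and M.~Hairer, \emph{An analytic BPHZ theorem for regularity structures}, arXiv:1612.08138.

\bibitem{CHN} L.~Chen, Y.~Hu and D.~Nualart, \emph{Regularity and strict positivity of densities for the nonlinear stochastic heat equation}, arXiv:1611.03909.

\bibitem{CF} K.~Chouk and P.~K.~Friz, \emph{Support theorem for a singular SPDE: the case of gPAM}, Ann. Inst. Henri Poincar\'e Probab. Stat. 54 (2018).

\bibitem{GL} P.~Gassiat and C.~Labb\'e, \emph{Existence of densities for the dynamic $\Phi^4_3$ model}, Ann. Inst. Henri Poincar\'e Probab. Stat. 56 (2020).

\bibitem{GHM} N.~E.~Glatt-Holtz, D.~P.~Herzog and J.~C.~Mattingly, \emph{Scaling and saturation in infinite-dimensional control problems with applications to stochastic partial differential equations}, arXiv:1706.01997.

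\bibitem{Hai} M.~Hairer, \emph{A theory of regularity structures}, Invent. Math. 198 (2014).

\bibitem{HM11} M.~Hairer and J.~C.~Mattingly, \emph{A theory of hypoellipticity and unique ergodicity for semilinear stochastic PDEs}, Electron. J. Probab. 16 (2011).

\bibitem{HM18} M.~Hairer and J.~C.~Mattingly, \emph{The strong Feller property for singular stochastic PDEs}, Ann. Inst. Henri Poincar\'e Probab. Stat. 54 (2018).

\bibitem{HS} M.~Hairer and P.~Sch\"onbauer, \emph{The support of singular stochastic PDEs}, Forum Math. Pi 10 (2022); arXiv:1909.05526.

\bibitem{Kal} A.~A.~Kalinichenko, \emph{Differentiability of the solution to an SPDE with respect to the model for the associated regularity structure}, arXiv:2611.28730.

\bibitem{MPM} E.~Mirafzali, F.~Proske and R.~Marinescu, \emph{Logarithmic derivatives of variational and singular stochastic partial differential equations}, arXiv:2608.21805.

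\bibitem{Nag} T.~Nagano, \emph{Linear differential systems with singularities and an application to transitive Lie algebras}, J. Math. Soc. Japan 18 (1966).

\bibitem{Rom} M.~Romito, \emph{A simple method for the existence of a density for stochastic evolutions with rough coefficients}, arXiv:1707.05042.

\bibitem{Sch} P.~Sch\"onbauer, \emph{Malliavin calculus and density for singular stochastic partial differential equations}, arXiv:1809.03570.

\end{thebibliography}

\end{document}
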